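\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Nonnegative Ricci curvature on total spaces]{Nonnegative Ricci curvature on total spaces of vector bundles over elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the total space of a vector bundle over an elliptic curve admits a complete K\"ahler metric with nonnegative Ricci curvature, then the bundle is semistable of degree zero. No symmetry, curvature bound or volume condition is imposed. Wu and Yang obtained this conclusion under nonnegative bisectional curvature. In particular, the local Calabi--Yau threefolds $L\oplus L^{-1}$ with $\deg L\neq0$ carry no complete Ricci-flat K\"ahler metric.

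Over a complex torus of any dimension, we determine the direct sums of line bundles whose total spaces admit such metrics. For arbitrary bundles, we classify the metrics which are invariant under rotation of the fibers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bundles of degree zero: two examples}
Let $E$ be a holomorphic vector bundle over an elliptic curve $\Sigma$, and let $X$ be its total space. If $E$ is a direct sum of line bundles of degree zero, then it is unitary flat, and $X$ is a quotient of Euclidean space. The main theorem of Wu and Yang \cite{WY} gives a converse: these are the only bundles for which $X$ has a complete K\"ahler metric with nonnegative bisectional curvature ($BI\ge0$). Two examples show what is at stake when only the Ricci curvature is controlled.

\subsubsection{A sum of line bundles of opposite degrees}
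Let $E=L\oplus L^{-1}$ with $\deg L>0$. The canonical bundle of $X$ is trivial, and $X$ has a complete Gauduchon metric with vanishing Chern--Ricci curvature \cite{WY}. So the first Chern class does not obstruct a complete Ricci-flat K\"ahler metric.

\subsubsection{The Atiyah bundles}
For each $j\ge1$ there is an indecomposable bundle $F_j$ of rank $j$ which is associated with a unipotent representation of $\pi_1(\Sigma)$. Every indecomposable bundle of rank $j$ whose degree is divisible by $j$ has the form $L\otimes F_j$ for a line bundle $L$; see \cite{Atiyah,Iena}. For $j\ge2$, the bundle $F_j$ is semistable but not unitary flat. Its total space again has trivial canonical bundle.

\subsubsection{The guiding question}
\begin{question}\label{q:main}
For which $E$ does $X$ admit a complete K\"ahler metric with $\Ric\ge0$?
\end{question}

Wang \cite{Wang} extended the theorem of Wu and Yang to every compact base: $X$ has a complete K\"ahler metric with $BI\ge0$ if and only if the base has one and $E$ is unitary flat. Both proofs rest on the plurisubharmonic functions that $BI\ge0$ provides through Busemann functions \cite{NT}. This source is lost under $\Ric\ge0$.

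For a line bundle over a complex torus, the fundamental group is large enough for the splitting theorem of Cucinotta--Magnabosco--Semola \cite[Theorem~1.2]{CMS}, which reduces $\Ric\ge0$ to $BI\ge0$. That theorem needs a free abelian subgroup of rank $\dim_\R X-2$, so it does not apply to bundles of higher rank.

\subsection{Statement of main results}
On a compact complex torus $M=\C^m/\Gamma$, we write $L(H,\alpha)$ for the line bundle with Appell--Humbert data $(H,\alpha)$; see \eqref{action}. It is unitary flat exactly when $H=0$.

\begin{theorem}\label{thm:main}
(1) Let $E$ be a vector bundle over an elliptic curve. If its total space $X$ admits a complete K\"ahler metric $\omega$ with $\Ric\ge0$, then every indecomposable summand of $E$ has degree zero. Equivalently, $E$ is semistable of degree zero.

(2) In part (1), suppose in addition that $R(U,\overline U,W,\overline W)\ge0$ at the points of the zero section, for $U$ tangent and $W$ normal to it. Then $E$ is a direct sum of line bundles of degree zero.

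(3) Let $E=L(H_1,\alpha_1)\oplus\cdots\oplus L(H_l,\alpha_l)$ over a compact complex torus of any dimension. Its total space admits a complete K\"ahler metric with $\Ric\ge0$ if and only if $H_1=\cdots=H_l=0$.
\end{theorem}

Part (2) contains the characterization of Wu and Yang, since $BI\ge0$ implies both of its curvature hypotheses. Part (1) settles the first example and many others.

\begin{corollary}\label{cor}
Let $E$ be a bundle over an elliptic curve with no summand $L\otimes F_j$ such that $\deg L=0$ and $j\ge2$. Then $X$ admits a complete K\"ahler metric with $\Ric\ge0$ if and only if $E$ is unitary flat. In particular, the total space of $L\oplus L^{-1}$ has no complete Ricci-flat K\"ahler metric when $\deg L\ne0$.
\end{corollary}

The circle acts on $X$ by scalar multiplication in the fibers. For metrics invariant under this action, which include all metrics of Calabi type, the answer is complete.

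\begin{theorem}\label{thm:inv}
Let $E$ be a rank $r$ bundle over a compact complex torus $M=\C^m/\Gamma$. Let $\omega$ be a complete, circle-invariant K\"ahler metric on $X$ with $\Ric\ge0$. Then $E$ is associated with a representation $\rho:\Gamma\to U(r)$, and so is a direct sum of flat line bundles. In a corresponding trivialization $\widetilde X=\C^m\times\C^r$ of the universal cover, $\omega$ lifts to $\omega_{\rm flat}+\omega_0$. Here $\omega_{\rm flat}$ is a constant K\"ahler form on $\C^m$, and $\omega_0$ is a complete K\"ahler metric on $\C^r$ with $\Ric\ge0$, invariant under the circle and under $\rho(\Gamma)$. Conversely, every such product descends to $X$.
\end{theorem}

The idea behind Theorem \ref{thm:main} is as follows. Suppose that a summand has positive degree, and let $\C^*$ act on the summands with weights proportional to their slopes. The orbits then have ends of finite area, while the action does not shrink volume. So a set of fixed volume moves only a distance $o(\sqrt{t/\log t})$ in time $t$, along a sequence of times. On the other hand, a bounded holomorphic section of a suitable positive line bundle decays like $e^{-ct}$ along these ends. These two facts contradict a Skoda-type estimate on large balls.

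\subsection{Further discussions}
Ricci curvature cannot be replaced by scalar curvature: the construction of Hwang--Singer \cite{HS} gives complete scalar-flat K\"ahler metrics on negative line bundles over an elliptic curve. The base also matters, since over Fano manifolds there are complete Ricci-flat metrics on many direct sums of nonflat line bundles \cite{Cif}.

Our results fall short of a full answer to Question \ref{q:main} in one respect. Existence remains undecided when all summands of $E$ have degree zero and at least one has rank greater than one.

\begin{question}
Can the total space of such a bundle, for instance $F_2$, admit a complete K\"ahler metric with $\Ric\ge0$?
\end{question}

We expect that it cannot. Such a metric would not be circle-invariant, and it would have negative bisectional curvature somewhere on the zero section.

Section \ref{sec2} proves the Skoda-type estimate on compact manifolds. Section \ref{sec3} transfers it to complete metrics on $\C^n$ and constructs bounded sections. Theorem \ref{thm:main} is proved in Section \ref{sec4}, and Theorem \ref{thm:inv} in Section \ref{sec5}.

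\section{Sublevel sets under a lower Ricci bound}\label{sec2}

We write $dd^c=\sqrt{-1}\partial\bar\partial$, $\omega_u=\omega+dd^cu$ and $\Delta u=\operatorname{tr}_\omega dd^cu$. Volumes are computed with $\omega^n$, where $n$ is the complex dimension. Given a base point $p$, we put $B_R=B(p,R)$ and $\varrho=d(p,\cdot)$. Plurisubharmonic is abbreviated to PSH, and $u$ is $\omega$-PSH if it is locally the sum of a smooth function and a PSH function, with $\omega_u\ge0$.

For a fixed manifold, the following estimate goes back to Skoda and Tian \cite{Tian}. We need constants that do not depend on a lower bound for volume, so we give a proof. In this section $c,C>0$ depend only on $n$.

\begin{proposition}\label{skoda}
Let $(Y,\omega)$ be a compact K\"ahler manifold with $\Ric\ge-\omega$. Let $\psi\le0$ be $\omega$-PSH with $\psi(p)\ge-2$. Then for all $T>0$,
\[
\Vol(B_1\cap\{\psi<-T\})\le Ce^{-cT}\Vol(B_1).
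\]
\end{proposition}

Besides volume comparison and the Aubin--Yau theorem, we use three known results.
\begin{enumerate}
\item[(a)] The kernel of $e^{s\Delta}$ is at least $c/\Vol(B_1)$ on $B_2\times B_2$ for $1\le s\le2$ (Li--Yau \cite{LY}).
\item[(b)] If $f$ is smooth, the largest $\omega$-PSH function $P\le f$ is $C^{1,1}$, and $\omega_P^n=1_{\{P=f\}}\omega_f^n$ (see \cite{Tos}).
\item[(c)] Let $h$ be smooth with $\omega_h>0$. There are smooth paths $h^\epsilon_t$, $0\le t\le1$, from $0$ to $h$ with
\begin{equation}\label{subgeo}
\omega_{h^\epsilon_t}>0,\qquad \ddot h^\epsilon_t>|\partial\dot h^\epsilon_t|^2_{\omega_{h^\epsilon_t}},
\end{equation}
which converge in $C^1(Y\times[0,1])$ as $\epsilon\to0$ (Chen \cite{Chen}). With $t=\log|\tau|^2$, the limit $h_t$ is the largest continuous $\omega$-PSH function on $Y\times\{1\le|\tau|^2\le e\}$ whose boundary values are at most $0$ and $h$.
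\end{enumerate}

If $u$ is $\omega$-PSH and $0\le u\le a$, then $u^2/2a$ is $\omega$-PSH, and
\begin{equation}\label{square}
du\wedge d^cu\le a\,\omega_{u^2/2a}.
\end{equation}
This gives a Chern--Levine--Nirenberg inequality which uses only first derivatives of cutoff functions.

\begin{lemma}\label{cln}
If $u_1,\dots,u_n$ are continuous and $\omega$-PSH with values in $[0,1]$, then $\int_{B_2}\omega_{u_1}\wedge\dots\wedge\omega_{u_n}\le C\Vol(B_1)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cln}]
Let $u$ be one of the $u_i$, and let $S$ be a product of $n-1$ currents of the form $\omega$ or $\omega_{u_j}$. Take a cutoff $\eta$ equal to $1$ on $B_R$, supported in $B_{R+1}$, with $|d\eta|\le C$. Put
\[
I=\int\eta^2du\wedge d^cu\wedge S,\qquad A=\int_{B_{R+1}}\omega\wedge S.
\]
By \eqref{square}, integration by parts and Cauchy--Schwarz, $I\le A+C\sqrt{AI}$. Hence $I\le CA$. In the same way,
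\[
\int\eta^2\omega_u\wedge S\le A+C\sqrt{AI}\le CA.
\]
After $n$ such steps we reach $\Vol(B_{n+2})\le C\Vol(B_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{skoda}]
By \cite{BK}, $\psi$ is a decreasing limit of smooth $\omega$-PSH functions. We may therefore assume that $\psi$ is smooth, $\psi\le0$ and $\psi(p)\ge-3$. Put $V=\Vol(B_1)$. Since $\Delta\psi\ge-n$, we have $e^{\Delta}\psi(p)\ge-3-n$. So (a) gives
\begin{equation}\label{L1}
\int_{B_1}|\psi|\,\omega^n\le CV.
\end{equation}

\smallskip\noindent
\textbf{Step 1:} There are $\delta=\delta(n)\in(0,\frac12]$ and a continuous $\omega$-PSH function $P\le\min(0,\delta^2\psi+1)$ such that $K=\{P=0\}\cap B_2$ has volume at least $V/2$.
\smallskip

Choose a smooth function $\kappa$ with $\kappa(s)=0$ for $s\ge-1$, and $s\le\kappa(s)\le\min(0,s+2)$ for $s\le0$. Let $P$ be the envelope in (b) of $f=\delta\kappa(\delta\psi)$. Then $\delta^2\psi\le P\le\min(0,\delta^2\psi+1)$. Consider the $\omega$-PSH functions
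\[
u=\max(\delta\psi+1,0)\in[0,1],\qquad w=\max(P+\delta,0)\in[0,\delta].
\]
On the open set $\{u>0\}$ we have $f=0$ and $w=P+\delta$, so $\omega_w^n=1_{\{P=0\}}\omega^n$ there. Let $\eta$ be a cutoff equal to $1$ on $B_1$, supported in $B_2$, with $|d\eta|\le C$. Using \eqref{L1}, we obtain
\[
\int\eta u\,\omega_w^n\le\Vol(K),\qquad \int\eta u\,\omega^n\ge(1-C\delta)V.
\]
Put $S=\sum_{j=0}^{n-1}\omega_w^j\wedge\omega^{n-1-j}$. The difference of these two integrals is
\[
-\int(u\,d\eta+\eta\,du)\wedge d^cw\wedge S.
\]
By Cauchy--Schwarz, \eqref{square} and Lemma \ref{cln}, its absolute value is at most
\[
C\Big(\int_{B_2}(\omega+\omega_{u^2/2})\wedge S\Big)^{1/2}
\Big(\delta\int_{B_2}\omega_{w^2/2\delta}\wedge S\Big)^{1/2}\le C\sqrt\delta\,V.
\]
It remains to fix $\delta$ small.

\smallskip\noindent
\textbf{Step 2:} Put $h=\log(1+e^{\delta^2\psi+T+1})$, and let $\varphi$ solve $\omega_\varphi^n=e^{2\varphi-h}\omega^n$. Then $\varphi\ge cT$ on $B_1$.
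\smallskip

We have $\omega_h>0$ and $h\ge\max(P+T,0)$. Take the paths in (c). The function $\max(P+tT,0)$ is a competitor for $h_t$. Hence
\begin{equation}\label{velocity}
\dot h_0\ge T\,1_K.
\end{equation}
Let $v_t$ solve $\omega_{v_t}^n=e^{2v_t-h^\epsilon_t}\omega^n$. This path is smooth, with $v_0=0$ and $v_1=\varphi$.

We claim that $v_t$ is convex in $t$. The computation is that of Schumacher \cite{Sch} and P\u aun \cite{Paun} for families of K\"ahler--Einstein metrics. Use the metric $\omega_{v_t}$ for norms and for the Laplacian $\Delta_t$, and let $Z=\nabla^{1,0}\dot v$. Differentiating the equation gives
\[
\Delta_t\dot v=2\dot v-\dot h^\epsilon,\qquad
\Delta_t\ddot v=|\partial\bar\partial\dot v|^2+2\ddot v-\ddot h^\epsilon.
\]
Moreover,
\[
\Ric(\omega_{v_t})=\Ric(\omega)+\omega-2\omega_{v_t}+\omega_{h^\epsilon}\ge-2\omega_{v_t}+\omega_{h^\epsilon}.
\]
The Bochner formula therefore yields
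\[
\Delta_t|\partial\dot v|^2\ge|\partial\bar\partial\dot v|^2+2|\partial\dot v|^2+|Z|^2_{\omega_{h^\epsilon}}-2\operatorname{Re}Z\dot h^\epsilon.
\]
Thus $G=\ddot v-|\partial\dot v|^2$ satisfies
\[
\Delta_tG\le2G-\big(\ddot h^\epsilon-2\operatorname{Re}Z\dot h^\epsilon+|Z|^2_{\omega_{h^\epsilon}}\big)\le2G,
\]
by \eqref{subgeo}. The minimum principle gives $G\ge0$, which proves the claim.

It follows that $\varphi\ge\dot v_0=(2-\Delta)^{-1}\dot h^\epsilon_0$. Let $\epsilon\to0$. By \eqref{velocity}, (a) and Step 1, on $B_1$ we have
\[
\varphi\ge T\int_1^2e^{-2s}e^{s\Delta}1_K\,ds\ge cT.
\]

\smallskip\noindent
\textbf{Step 3:} We conclude the proof.
\smallskip

Since $0\le h\le T+2$, the maximum principle gives $0\le\varphi\le T+2$. Now $\omega_\varphi\le(T+2)\,\omega_{\varphi/(T+2)}$, so Lemma \ref{cln} implies
\[
\int_{B_1}\omega_\varphi^n\le C(T+2)^nV.
\]
On $B_1\cap\{\delta^2\psi\le-T\}$ we have $h\le2$, and hence $\omega_\varphi^n\ge e^{2cT-2}\omega^n$. This set therefore has volume at most $C(T+2)^ne^{-2cT}V$. The proposition follows after changing the constants.
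\end{proof}

\section{Function theory for complete metrics on Euclidean space}\label{sec3}

In this section, $\omega$ is a complete K\"ahler metric on $\C^n$ with $\Ric\ge0$. Write
\begin{equation}\label{potentials}
\omega=dd^c\Phi,\qquad \omega^n=e^{-\chi}dV,\qquad dV=(dd^c|z|^2)^n.
\end{equation}
Both $\Phi$ and $\chi$ are smooth and PSH. Nothing is assumed about their growth.

\begin{proposition}\label{skoda2}
Let $\psi\le0$ be $\omega$-PSH on $\C^n$, and suppose that $\psi(p)\ge-R^2$. There are $c,C>0$, depending only on $n$, such that for all $T>0$,
\[
\Vol(B_R\cap\{\psi<-TR^2\})\le Ce^{-cT}\Vol(B_R).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{skoda2}]
By scaling, assume $R=1$. Fix $T$. We approximate $\omega$ by metrics on $\mathbb P^n$.

\smallskip\noindent
\textbf{Step 1:} We construct K\"ahler metrics $\omega_j$ on $\mathbb P^n$ with $\Ric(\omega_j)\ge-\omega_j$.
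\smallskip

Put $D_j=\{|z|<j\}$ and
\[
\Lambda=N\log\frac{1+|z|^2}{1+(j+1)^2},\qquad \Lambda'=\Lambda+(n+1)\log(1+|z|^2).
\]
Choose $N\ge1$ so large that $\Lambda'\le\Phi+\chi-1$ on $D_j$, and that
\[
\Lambda'\ge\Phi+\chi+1,\qquad\Lambda\ge\Phi+T+3\qquad\text{on }\{j+2\le|z|\le j+3\}.
\]
Let $\Theta$ be a regularized maximum of $\Phi+\chi$ and $\Lambda'$ on $D_{j+3}$, extended by $\Lambda'$ outside. It is smooth and PSH. We have $\Theta\ge\Phi+\chi$ on $D_{j+3}$, with equality on $D_j$. Also $\Theta-\Lambda'$ is nonnegative and compactly supported.

Let $\omega_{FS}=dd^c\log(1+|z|^2)$, and solve on $\mathbb P^n$ the Aubin--Yau equation
\[
\omega_j:=N\omega_{FS}+dd^cw>0,\qquad \omega_j^n=e^{w-(\Theta-\Lambda')}\omega_{FS}^n.
\]
The minimum principle gives $w\ge0$. On $\C^n$ the equation reads $\omega_j^n=e^{\Lambda+w-\Theta}dV$. Hence $\Ric(\omega_j)=-\omega_j+dd^c\Theta\ge-\omega_j$.

\smallskip\noindent
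\textbf{Step 2:} We show that $\omega_j\to\omega$ uniformly on compact sets.
\smallskip

Put $v_j=\Lambda+w-\Phi$, so that $\omega_j=\omega+dd^cv_j$. Then $\omega_j^n\le e^{v_j}\omega^n$ on $D_{j+3}$, with equality on $D_j$, and $v_j\ge T+3$ on $\partial D_{j+2}$. The minimum principle gives $v_j\ge0$ on $D_{j+2}$. By the arithmetic--geometric mean inequality,
\[
\Delta v_j\ge n(e^{v_j/n}-1)\ge v_j^2/2n\qquad\text{on }D_j.
\]
Suppose that $B(x,a)\Subset D_j$, and put $b=Ca^2(a^2-d(x,\cdot)^2)^{-2}$. By Laplacian comparison, $\Delta b\le b^2/2n$ in the barrier sense for a large $C=C(n)$. The maximum principle gives $v_j(x)\le C/a^2$. Since $\omega$ is complete, it follows that $v_j\to0$ locally uniformly.

Now apply Savin's theorem \cite[Theorem~1.1]{Savin}. It concerns degenerate elliptic equations which are smooth and uniformly elliptic near the solution $0$. Solutions on a ball which are small enough in $L^\infty$ then satisfy a uniform $C^{2,\alpha}$ bound on the half ball. The equation $\omega_v^n=e^v\omega^n$ is of this type, when the left side is set to zero for $\omega_v\not\ge0$. Hence $v_j\to0$ in $C^2_{\rm loc}$.

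\smallskip\noindent
\textbf{Step 3:} We pass to the limit.
\smallskip

Define $\psi_j=\max(\psi-v_j,-T-2)$ on $D_{j+2}$, and $\psi_j=-T-2$ on the rest of $\mathbb P^n$. The two definitions agree near $\partial D_{j+2}$. So $\psi_j$ is $\omega_j$-PSH and nonpositive, and $\psi_j(p)\ge-2$ for large $j$. Moreover, $\psi_j<-T$ on $D_{j+2}\cap\{\psi<-T\}$. For each $\epsilon>0$ and large $j$, the unit ball of $\omega_j$ at $p$ lies between $B_{1-\epsilon}$ and $B_{1+\epsilon}$. Apply Proposition \ref{skoda} to $\psi_j$, and let $j\to\infty$ and then $\epsilon\to0$.
\end{proof}

The function $\psi$ to which we apply this estimate comes from the next lemma. It matters that $k$ need not be an integer.

\begin{lemma}\label{section}
For every sufficiently large real number $k$, there is an entire function $s\not\equiv0$ with $|s|^2e^{-k\Phi}\le1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{section}]
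Take $L^2$ norms with respect to $e^{-k\Phi}\omega^n$. Since $\omega$ is complete and $\Ric\ge0$, the Bochner--Kodaira inequality gives
\[
\mathcal Q(\beta):=\|\bar\partial\beta\|^2+\|\bar\partial^*\beta\|^2\ge k\|\beta\|^2
\]
for $(0,1)$-forms $\beta$ in the domain of $\mathcal Q$. Thus the associated operator $\Box$ is invertible.

Near the origin, write $\Phi=2\operatorname{Re}Q+\Phi_0$, where $Q$ is a holomorphic polynomial and $\Phi_0$ is comparable to $|z|^2$. Put $f=\eta e^{kQ}$ for a fixed cutoff $\eta$ near the origin. Then $\|f\|^2\ge ck^{-n}$ and $\|\bar\partial f\|^2\le Ce^{-ck}$. Let $\beta=\Box^{-1}\bar\partial f$. The function $s=f-\bar\partial^*\beta$ is holomorphic. It is nonzero for large $k$, because $\|\bar\partial^*\beta\|^2\le\|\bar\partial f\|^2/k$.

Next we use Agmon's weight argument. For $b=\min(\varrho,j)$ we have
\[
\mathcal Q(e^b\beta)=\operatorname{Re}(\bar\partial f,e^{2b}\beta)+\big\||\bar\partial b|\,e^b\beta\big\|^2.
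\]
For large $k$, the last term is at most $\frac12\mathcal Q(e^b\beta)$. The first term on the right is bounded independently of $j$, since $f$ has compact support. Hence $\|e^b\beta\|$ and $\|e^b\bar\partial^*\beta\|$ are bounded. Letting $j\to\infty$, we find that $F=|s|^2e^{-k\Phi}$ satisfies $\int e^{2\varrho}F\omega^n<\infty$.

Finally, $\Delta F\ge-knF$. Apply the mean value inequality for nonnegative subharmonic functions \cite{LS} to $Fe^{C_kt}$ on $\C^n\times\R$. Together with volume comparison, it gives
\[
F(x)\le\frac{C}{\Vol B(x,1)}\int_{B(x,1)}F\omega^n\le C(1+\varrho(x))^{2n}e^{-2\varrho(x)}.
\]
So $F$ is bounded, and we multiply $s$ by a constant.
\end{proof}

\section{On bundles whose total spaces admit complete K\"ahler metrics with $\Ric\ge0$}\label{sec4}

Let $E$ be a rank $r$ bundle over $M=\C^m/\Gamma$. By Grauert's theorem, its pullback to $\C^m$ is trivial. So $\widetilde X=\C^m\times\C^r$, with coordinates $(z,v)$, and $\Gamma$ acts linearly on the fibers. We use the notation \eqref{potentials} for the lift of a K\"ahler metric $\omega$ on $X$. Let $\overline\Phi(z,v)$ be the mean of $\Phi(z,e^{i\theta}v)$ over $\theta$. This function is PSH.

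\begin{lemma}\label{potential}
We can choose $\Phi$ and a positive Hermitian form $q_0(z)$ on $\C^m$ so that $\overline\Phi-q_0$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{potential}]
Choose $q_0$ so that $dd^cq_0$ is cohomologous to $\omega|_M$. By the $dd^c$-lemma, we may subtract a pluriharmonic function of $z$ from $\Phi$ to make $\Phi(z,0)-q_0(z)$ periodic. For $\gamma\in\Gamma$, the function $\Phi\circ\gamma-\Phi$ is pluriharmonic. Its circle mean at $(z,v)$ is therefore its value at $(z,0)$, which is $q_0(z+\gamma)-q_0(z)$.
\end{proof}

We now specialize to
\begin{equation}\label{bundle}
E=\bigoplus_{i=1}^lL(H_i,\alpha_i)\otimes N_i,
\end{equation}
where $N_i$ is associated with a unipotent representation $\rho_i$ of rank $r_i$. Each $H_i$ is a Hermitian form with $\operatorname{Im}H_i$ integral on $\Gamma\times\Gamma$, and $|\alpha_i|=1$. Write $v=(v_1,\dots,v_l)$ with $v_i\in\C^{r_i}$. Then $\gamma\in\Gamma$ acts by
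\begin{equation}\label{action}
z\mapsto z+\gamma,\qquad
v_i\mapsto\alpha_i(\gamma)e^{\pi H_i(z,\gamma)+\frac\pi2H_i(\gamma,\gamma)}\rho_i(\gamma)v_i.
\end{equation}
Put $q_i(z)=\pi H_i(z,z)$. The scalar factor in \eqref{action} has squared modulus $e^{q_i(z+\gamma)-q_i(z)}$. Also $\det\rho_i=1$ and $\|\rho_i(\gamma)\|\le C(1+|\gamma|)^r$. In particular,
\begin{equation}\label{chi}
\chi-\textstyle\sum_ir_iq_i\quad\text{is $\Gamma$-invariant.}
\end{equation}

Theorem \ref{thm:main} will follow from the next statement.

\begin{proposition}\label{core}
If the total space of \eqref{bundle} admits a complete K\"ahler metric with $\Ric\ge0$, then every $H_i$ vanishes.
\end{proposition}

We first bound the growth of PSH functions along the fibers. Let
\[
\Omega=\{|z|<1,\ |v_1|<1,\dots,|v_l|<1\},\qquad G_y(z,v)=(z,e^{y_1/2}v_1,\dots,e^{y_l/2}v_l)
\]
for $y\in\R^l$.

\begin{lemma}\label{growth}
Let $\Psi$ be continuous and PSH on $\widetilde X$. Suppose that $\Psi-q$ is $\Gamma$-invariant for some Hermitian form $q(z)$. Put $\mu(y)=\sup_\Omega\Psi\circ G_y$. For $a\in\C^m$, put $y(a)=(q_1(a),\dots,q_l(a))$. Then
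\[
\mu(y+t\,y(a))\le\mu(y)+t\,q(a)\qquad(y\in\R^l,\ t\ge0).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{growth}]
The function $\mu$ is convex, since $\Psi$ is PSH and $\Omega$ is invariant under rotation of each $v_i$. For $T\ge1$, put $y_T=Ty(a)-b\sqrt T\,(1,\dots,1)$, where $b$ is a large constant. Given $(z,v)\in\Omega$, consider the holomorphic disc
\[
\zeta\mapsto G_{y_T}(z+\zeta a,v),\qquad|\zeta|^2\le T.
\]
On its boundary, $q_i(z+\zeta a)=Tq_i(a)+O(\sqrt T)$. Move a boundary point into a fixed fundamental domain in $z$ by an element $\gamma$ with $|\gamma|=O(\sqrt T)$. By \eqref{action}, its fiber coordinates then have squared norm at most
\[
C(1+T)^re^{-b\sqrt T+O(\sqrt T)}.
\]
This is bounded when $b$ is large. Hence on the boundary of the disc,
\[
\Psi\le q(z+\zeta a)+C\le Tq(a)+C\sqrt T.
\]
The maximum principle gives $\mu(y_T)\le Tq(a)+C\sqrt T$.

For fixed $y$ and $t$, write $y+t\,y(a)=\frac tTy_T+(1-\frac tT)y'_T$. Then $y'_T\to y$ as $T\to\infty$, and the lemma follows from convexity.
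\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Suppose that some $H_i$ is nonzero. We work on $\widetilde X=\C^n$, $n=m+r$, and write $|\cdot|$ for the measure $dV$ of a set. Constants may now depend on the metric.

\smallskip\noindent
\textbf{Step 1:} We choose an action of $\C^*$.
\smallskip

By \eqref{chi}, the PSH function $\chi(z,0)$ differs from $\sum r_iq_i$ by a periodic function. Averaging over the torus gives $\sum r_iq_i\ge0$.

Select a basis of the real span of the $q_i$ from among them. The other $q_i$ are rational combinations of this basis, because the forms $\operatorname{Im}H_i$ are integral on $\Gamma$. The map that sends a positive Hermitian matrix $A$ to the numbers $\operatorname{tr}(q_iA)$, for $q_i$ in the basis, is open. We can therefore choose $A=\sum_\nu a_\nu a_\nu^*$ so that
\[
d_i=\sum_{\nu=1}^mq_i(a_\nu)\qquad(1\le i\le l)
\]
are integers, not all zero. Since $\sum r_id_i\ge0$, we may assume $d_1>0$. Define
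\[
g_\lambda(z,v)=(z,\lambda^{d_1}v_1,\dots,\lambda^{d_l}v_l),\qquad g^t=g_{e^{t/2}}.
\]
Let $\xi$ be the holomorphic vector field generating $g_\lambda$.

Apply Lemma \ref{growth} successively with $a=a_1,\dots,a_m$. By \eqref{chi} and Lemma \ref{potential}, for $t\ge0$ we obtain
\begin{equation}\label{bounds}
\chi\circ g^t\le t\sum r_id_i+C,\qquad \overline\Phi\circ g^t\le C(1+t)\qquad\text{on }\Omega.
\end{equation}
The map $g^t$ multiplies $dV$ by $e^{t\sum r_id_i}$. So the first inequality gives
\begin{equation}\label{volume}
\Vol(g^tZ)\ge c|Z|\qquad\text{for measurable }Z\subset\Omega\text{ and }t\ge0.
\end{equation}

\smallskip\noindent
\textbf{Step 2:} The ends $|\lambda|>1$ of almost all orbits have finite area.
\smallskip

For $x\in\Omega$, let $\Phi_x(t)$ be the mean of $\Phi(g_\lambda x)$ over the circle $|\lambda|^2=e^t$. Then $\Phi_x''(t)$ is the mean of $|\xi|^2_\omega$ over the same circle. Put $\sigma(x)=\lim_{t\to\infty}\Phi_x'(t)$. Since $\Omega$ and $dV$ are rotation invariant, \eqref{bounds} gives
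\[
\int_\Omega\Phi_x(t)\,dV(x)=\int_\Omega\overline\Phi(g^tx)\,dV(x)\le C(1+t).
\]
By convexity and monotone convergence, $\sigma$ is integrable on $\Omega$. Consequently
\begin{equation}\label{energy}
\int_0^\infty\!\!\int_\Omega|\xi|_\omega^2(g^tx)\,dV\,dt=\int_\Omega(\sigma(x)-\Phi_x'(0))\,dV<\infty.
\end{equation}

Suppose that $v_1\neq0$ is the only nonzero fiber coordinate of $x$. Then $\Phi(g_\lambda x)$ is subharmonic on $\C$, and strictly so on $\C^*$. Hence $\Phi_x'(0)>0$, and this persists for nearby points. Thus $\Omega_+=\{x\in\Omega:0<\sigma(x)<\infty\}$ has positive measure.

\smallskip\noindent
\textbf{Step 3:} There are an $\omega$-PSH function $\psi\le0$, a set $\Omega_0\subset\Omega$ with $|\Omega_0|>0$, and $\nu_0>0$ such that
\begin{equation}\label{decay}
\big|\{x\in\Omega_0:\psi(g^tx)\ge-\nu_0t\}\big|\to0\qquad(t\to\infty).
\end{equation}

For each $x\in\Omega_+$, only countably many $k$ satisfy $k\sigma(x)\in\Z$. By Fubini's theorem, there is a large $k$ with $k\sigma(x)\notin\Z$ for almost every $x\in\Omega_+$. Take $s$ from Lemma \ref{section}, and put
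\[
\psi=\tfrac1k\log|s|^2-\Phi\le0.
\]

Consider $x\in\Omega_+$ such that $k\sigma(x)\notin\Z$ and $s$ does not vanish identically on the orbit of $x$. The mean of $\log|s(g_\lambda x)|^2$ over $|\lambda|^2=e^t$ is convex in $t$ and at most $k\Phi_x(t)$. Its slopes are integers by the argument principle. Its limiting slope is therefore an integer $j(x)<k\sigma(x)$. So the circle mean of $\psi_x(\lambda)=\psi(g_\lambda x)$ is
\[
-\nu(x)t+o(t),\qquad \nu(x)=\sigma(x)-j(x)/k>0.
\]

The pullback of $\omega$ to $\{|\lambda|>1\}$ is a finite measure. Let $w_x\ge0$ be its Green potential, whose circle mean is
\[
\int_0^\infty\min(t,t')\,\Phi_x''(t')\,dt'=o(t).
\]
The function $\psi_x-w_x$ is subharmonic and nonpositive. In the coordinate $1/\lambda$, it extends to the unit disc, and its circle means determine its Lelong number at the origin. The Schwarz lemma for subharmonic functions gives $\psi_x-w_x\le-\nu(x)\log|\lambda|^2$. By Chebyshev's inequality, the proportion of the circle $|\lambda|^2=e^t$ on which $\psi_x\ge-\nu(x)t/2$ tends to zero.

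Let $\Omega_0$ consist of those $x$ as above with $\nu(x)\ge2\nu_0$. It has positive measure for small $\nu_0$, and it is invariant under $g_\lambda$ for $|\lambda|=1$. Dominated convergence now gives \eqref{decay}.

\smallskip\noindent
\textbf{Step 4:} We estimate distances along the orbits and reach a contradiction.
\smallskip

Choose $p$ with $\psi(p)>-\infty$. Put
\[
\epsilon_j=\int_{2^j}^{2^{j+1}}\!\!\int_\Omega|\xi|_\omega^2(g^tx)\,dV\,dt,\qquad
\delta_J=2^{-J/2}+\sum_{j=0}^{J-1}2^{(j-J)/2}\epsilon_j^{1/2}.
\]
By \eqref{energy}, $\sum\epsilon_j<\infty$. Young's convolution inequality gives $\sum\delta_J^2<\infty$. Since $\sum1/J$ diverges,
\begin{equation}\label{liminf}
\liminf_{J\to\infty}J\delta_J^2=0.
\end{equation}

The curve $t\mapsto g^tx$ has speed at most $C|\xi|_\omega$. Applying Cauchy--Schwarz on each dyadic interval, we get
\[
\int_\Omega\varrho(g^{2^J}x)\,dV\le C\,2^{J/2}\delta_J.
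\]
Put $R_J=b\,2^{J/2}\delta_J\ge b$. Fix $b$ so large that $\psi(p)\ge-b^2$ and
\[
\big|\{x\in\Omega:\varrho(g^{2^J}x)\ge R_J\}\big|\le|\Omega_0|/4\qquad\text{for all }J.
\]
By \eqref{decay}, for large $J$ the map $g^{2^J}$ sends a subset of $\Omega_0$ of measure at least $|\Omega_0|/2$ into $B_{R_J}\cap\{\psi<-\nu_02^J\}$.

Combine \eqref{volume}, Proposition \ref{skoda2} and Bishop's inequality $\Vol(B_R)\le CR^{2n}$. With constants independent of $J$, we obtain
\[
0<c\le C\exp\big(-c\,2^J/R_J^2\big)R_J^{2n}\le C\exp\big(nJ\log2-c'/\delta_J^2\big).
\]
By \eqref{liminf}, the right side tends to zero along a subsequence. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor}]
For part (3), necessity is Proposition \ref{core}. If all $H_i$ vanish, the Euclidean metric descends to $X$.

For part (1), recall that indecomposable bundles on an elliptic curve are semistable \cite[Appendix~A]{Tu}. Pull $E$ back by multiplication by $r!$ on the curve. An indecomposable summand of slope $\mu$ becomes a semistable bundle of integer slope $(r!)^2\mu$. By Atiyah's classification, this is a direct sum of bundles $L\otimes F_j$ with $\deg L=(r!)^2\mu$. So the pullback of $E$ has the form \eqref{bundle}. Its total space is a finite unramified cover of $X$, and Proposition \ref{core} gives $\mu=0$.

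For part (2), we finish as in \cite{WY}. The bundle $E$ is the normal bundle of the zero section. Curvature increases in quotients, so the induced metric on $E$ is Griffiths semipositive. As $\deg E=0$ by part (1), this metric is flat. A unitary representation of $\Z^2$ is a sum of characters, which proves (2).

Under the hypothesis of Corollary \ref{cor}, every indecomposable summand of degree zero is a line bundle. The corollary thus follows from part (1).
\end{proof}

\section{Metrics invariant under rotation of the fibers}\label{sec5}

Theorem \ref{thm:inv} rests on a sharp gradient bound. Its proof uses the fact that functions of linear growth are asymptotically linear, as in Cheeger--Colding--Minicozzi \cite{CCM}.

\begin{lemma}\label{sharp}
Let $(Y,\omega)$ be a complete K\"ahler manifold with $\Ric\ge0$ and $\omega=dd^c\Phi$. If $f$ is holomorphic and $|f|^2\le\Phi$, then $|\partial f|\le1$.
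\end{lemma}

\begin{proof}[Proof of Lemma \ref{sharp}]
On $Y\times\C$, the function $\Phi+n(CR^2-|w|^2)$ is harmonic, and it is positive on the ball of radius $2R$ about $(p,0)$. The Cheng--Yau gradient estimate \cite{CY} gives $\Phi\le C(1+\varrho)^2$ and $|\nabla\Phi|\le C(1+\varrho)$. Thus $f$ has at most linear growth, and the same estimate shows that $u=|\partial f|^2$ is bounded. Put $a=\sup u$ and $\phi=\Phi-|f|^2$. Then
\[
0\le\phi\le C(1+\varrho)^2,\qquad|\nabla\phi|\le C(1+\varrho).
\]

The Bochner formula gives $\Delta u\ge|\nabla\partial f|^2$. By Li's theorem \cite{Li}, the averages of a bounded subharmonic function over $B_R$ tend to its supremum. Test the Bochner inequality against a cutoff $\eta$ which equals $1$ on $B_R$, is supported in $B_{2R}$, and satisfies $|\Delta\eta|\le C/R^2$; see \cite[Theorem~6.33]{CC}. We obtain
\begin{equation}\label{asym}
\int_{B_R}\big(a-u+R^2|\nabla\partial f|^2\big)\,\omega^n=o(\Vol B_R)\qquad(R\to\infty).
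\end{equation}

Let $Z=g^{i\bar j}\overline{f_j}\,\partial_i$. This field is bounded and divergence free, and $Zf=|Z|^2=u$. Hence $\phi_{i\bar j}Z^i\overline{Z^j}=u-u^2$, and
\[
\big|Z\overline Z\phi-(u-u^2)\big|\le C(1+\varrho)|\nabla\partial f|.
\]
Fix $K\ge1$ and put $W=\exp(-\phi/R^2-\varrho/KR)$. Integration by parts is justified by the exponential decay of $W$. It gives
\[
\operatorname{Re}\int W\,Z\overline Z\phi\,\omega^n
=\int W\Big(\frac{|Z\phi|^2}{R^2}+\frac{\operatorname{Re}(Z\varrho\,\overline{Z\phi})}{KR}\Big)\omega^n
\ge-\frac C{K^2}\int W\omega^n.
\]
For $R\ge1$ we have $\int W\omega^n\ge c\Vol(B_R)$. Sum \eqref{asym} over dyadic annuli, using volume doubling and $W\le e^{-\varrho/KR}$. This shows that
\[
\int W\big(a-u+(1+\varrho)|\nabla\partial f|\big)\omega^n=o(\Vol B_R).
\]
Divide by $\int W\omega^n$ and let $R\to\infty$. We get $a-a^2\ge-C/K^2$, with $C$ independent of $K$. Letting $K\to\infty$ yields $a\le1$.
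\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Since $\omega$ is circle-invariant, $\overline\Phi$ is also a potential for its lift. Choose linear coordinates on $\C^m$ in which the form $q_0$ of Lemma \ref{potential} is $|z|^2$. After adding a constant to $\Phi$, the submean value inequality gives
\[
\overline\Phi(z,v)\ge\overline\Phi(z,0)\ge|z|^2.
\]
By Lemma \ref{sharp}, $|\partial f|_\omega\le1$ for every linear form $f(z)$ of norm one. Equivalently, $\omega\ge dd^c|z|^2$. On the zero section these two forms are cohomologous, so they are equal there.

It follows that $|\partial f|_\omega=1$ along the zero section. The subharmonic function $|\partial f|^2_\omega$ thus attains its maximum and is constant. By the Bochner formula, $\partial f$ is parallel.

Hence $dz_1,\dots,dz_m$ are parallel and orthonormal. Their metric duals $Z_1,\dots,Z_m$ are parallel holomorphic vector fields, invariant under $\Gamma$ and under the circle. Their flows define a holomorphic isometry
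\[
\C^m\times(\{0\}\times\C^r)\to\widetilde X,\qquad (z,x)\mapsto\exp\Big(\sum z_jZ_j\Big)x,
\]
where the second factor carries the induced metric $\omega_0$. This map covers the identity of $\C^m$ and commutes with the circle action, so it is linear on the fibers.

In this trivialization, $\gamma\in\Gamma$ acts by $(z,v)\mapsto(z+\gamma,\rho(\gamma)v)$, where $\rho(\gamma)$ is linear and preserves $\omega_0$. So $\rho$ is unitary for the Hermitian form that $\omega_0$ induces at the origin. As $\Gamma$ is abelian, $\rho$ is a sum of characters. The factor $\omega_0$ is complete with $\Ric\ge0$ because the product is. The converse is immediate.
\end{proof}

\end{document}
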